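\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\crit}{\operatorname{cr}}
\newcommand{\one}[1]{1^{\circ #1}}

\title[Special braids and square roots]{Special braids and square roots in
the free left-distributive algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The braid group $B_\infty$ carries a left-distributive operation. The braids
that this operation produces from the trivial braid are called
\emph{special}, and they form a free left-distributive algebra. A term of
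depth less than $n$ yields a special braid on $n$ strands. Dehornoy asked
whether, conversely, the number of strands bounds the depth, so that each
$B_n$ would contain only finitely many special braids. We show that it does
not: the groups $B_1$, $B_2$, $B_3$, $B_4$ contain $1$, $2$, $4$, $10$
special braids, and $B_5$ contains infinitely many. From the same
construction we deduce that Laver's conjecture on left divisors is equivalent
to the statement that the special braids in each $B_n$ are well ordered.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be the free algebra on one generator for the law $a(bc)=(ab)(ac)$.
It has two well-known representations. Laver \cite{La92} realized it by
elementary embeddings, assuming a large cardinal. Dehornoy \cite{De94}
realized it in the braid group $B_\infty=\bigcup_nB_n$, by means of the
operation
\[
\alpha\triangleright\beta=\alpha\,\sh(\beta)\,\sigma_1\,\sh(\alpha)^{-1},
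\]
where $\sh$ is the endomorphism sending each $\sigma_i$ to $\sigma_{i+1}$.
The closure of the trivial braid under $\triangleright$ is a copy of $\A$,
and its members are the \emph{special} braids.

Each use of $\triangleright$ adds at most one strand, so a term of depth less
than $n$ gives a braid in $B_n$. Dehornoy asked about the converse (see
\cite[Section~3]{De18}): is the least depth of a term for a special braid
bounded by the number of strands, and how many special braids lie in $B_n$?
Any bound on the depth would make this number finite. The answer turns out to
be as follows.

\begin{theorem}\label{main}
For $n=1,2,3,4$ the group $B_n$ contains exactly $1,2,4,10$ special braids,
and they are the values of the terms of depth less than $n$. For $n\ge5$ it
contains infinitely many. In particular, the braids
\[
\sigma_3^{k}\sigma_2\sigma_1\sigma_2^{k+1}\sigma_3^{-k}\cdot
\sigma_2\sigma_1\cdot
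\sigma_4^{k}\sigma_3^{-k-1}\sigma_2^{-1}\sigma_3^{-1}\sigma_4^{-k}
\qquad(k\ge0)
\]
are special and pairwise distinct.
\end{theorem}

The result can also be stated without braids. Write $1$ for the generator of
$\A$, and let $u_0=1$ and $u_{k+1}=1u_k$. A basic lemma of Dehornoy (see
\cite[Lemma~2.7]{DJ}) says that $au_k=u_{k+1}$ whenever $a$ has depth at most
$k$. We find that this equation has no other solutions when $k\le3$, and has
infinitely many when $k\ge4$. Similarly, $u_1$, $u_2$, $u_3$ have $1$, $2$,
$4$ square roots in $\A$, while $u_4$ has infinitely many.

Part of our approach parallels the work of Dougherty and Jech \cite{DJ}. They isolate
the formal properties of elementary embeddings: embeddings can be composed as
well as applied, they act on objects of a second sort, and each has a
critical point in that sort, with $\crit(ab)=a(\crit b)$. Elements of $\A$
are then told apart by what happens in the second sort. Here the laws of
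composition produce the infinite family (Section~3). For the upper bounds we
use a two-sorted structure of the same pattern, in which a free group takes
the place of the ordinals (Section~4). This structure needs no large
cardinal, and in it a single critical point determines the element. The free
group was first applied to $\A$ by Larue \cite{Lar}.

Laver conjectured that the left divisors of any element of $\A$ are well
ordered (see \cite{LM11,LM13}). We do not settle that conjecture. In
Section~7 we show that it is equivalent to the natural weakening of the
finiteness statement refuted by Theorem~\ref{main}.

\section{Compositions and braids}

This section collects the known results that we need. We abbreviate $1\cdot1$
by $2$ and $2\cdot1$ by $3$ when they occur as elements of $\A$.

Let $\PP$ be the set of formal compositions $a_1\circ\dots\circ a_m$, with
$m\ge1$ and $a_i\in\A$, two of which are identified if they are connected by
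\emph{moves}
\[
(\dots,a_i,a_{i+1},\dots)\longmapsto(\dots,a_ia_{i+1},a_i,\dots)
\]
and their inverses. The operation of $\A$ extends to $\PP$ in such a way that
$\circ$ is associative and
\[
(p\circ q)r=p(qr),\qquad p(q\circ r)=pq\circ pr,\qquad p\circ q=pq\circ p;
\]
see \cite[Proposition~2.10]{DJ}. The number $m$ is the \emph{length} $|p|$ of
$p=a_1\circ\dots\circ a_m$. We have $|pq|=|q|$, and $\A$ consists of the
elements of length one. Let $\PP^*$ be $\PP$ together with the empty
composition $\id$. Every $a\in\A$ is equal to $p1$ for exactly one
$p\in\PP^*$ (Laver; see the proof of \cite[Proposition~2.12]{DJ}). For
example, $u_k=\one k1$, where $\one k$ is the composition of $k$ copies
of~$1$.

For $p,b\in\PP$, we say that $p$ \emph{divides} $b$, written $p\mid b$, if
$b=pq$ for some $q\in\PP$. We say that $p$ is a \emph{left factor} of $b$,
written $p\preceq b$, if $b=p\circ q$ for some $q\in\PP^*$. Let $<$ be the
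least transitive relation on $\PP$ such that $p<pq$ and $p<p\circ q$ for all
$p,q\in\PP$.

\begin{theorem}[Laver \cite{La92}, Dehornoy \cite{De94}]\label{order}
The relation $<$ is a linear ordering of $\PP$ with least element $1$. For
$a,b\in\A$, we have $a<b$ if and only if $b=(\cdots(ac_1)\cdots)c_k$ for some
$k\ge1$ and $c_1,\dots,c_k\in\A$.
\end{theorem}

\begin{lemma}\label{mono}
Let $p,q,r\in\PP$.
\begin{enumerate}
\item[(i)] If $q<r$, then $pq<p\circ q<pr$ and $q1<r1$. Hence both operations
are left cancellative.
\item[(ii)] If $pq<b\le p\circ q$, then $p$ does not divide $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $pq<pq\circ p=p\circ q$. For the rest of (i), it is enough to treat
$r=qs$ and $r=q\circ s=qs\circ q$. In both cases
$p\circ q<(p\circ q)s=p(qs)\le pr$. Given this, $1\le s$ yields
$q1\le qs\le r<r1$. By (i), every $ps$ is either at most $pq$ or greater than
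$p\circ q$, which proves (ii).
\end{proof}

\begin{theorem}[Laver \cite{La93}; see also \cite{LM13}]\label{division}
If $a<b$ in $\PP$, then there are $m\ge1$ and $r_0,\dots,r_{m-1}\in\PP$ with
the following properties. Putting $a_0=a$ and $a_{i+1}=a_ir_i$, we have
$r_{i+1}\le a_i$ for $i\le m-2$, and $b$ is either $a_m$ or
$a_{m-1}\circ r_{m-1}$.
\end{theorem}

In this situation
$a_{i+1}\circ r_{i+1}\le a_{i+1}\circ a_i=a_i\circ r_i$, and therefore
\begin{equation}\label{between}
a_ir_i\le b\le a_i\circ r_i\qquad(i<m).
\end{equation}

Compositions of length two are easy to analyze. Following Laver, put
$I_{-1}=I_0=1$ and $I_{k+1}=I_kI_{k-1}$, so that $I_0<I_1<I_2<\cdots$.

\begin{lemma}\label{pairs}
Suppose that $a,b,a',b'\in\A$ satisfy $a\circ b=a'\circ b'$ and $a'<a$. Then
$(a,b)$ is obtained from $(a',b')$ by one or more moves. In particular,
$b\mid a$ and $a'b'\le a$. The pairs with composition $1\circ1$ are exactly
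the pairs $(I_k,I_{k-1})$ with $k\ge0$.
\end{lemma}

\begin{proof}
There is only one move on pairs, and it is injective by left cancellation. So
one of the two pairs is obtained from the other by iterating it. A move
increases the first entry, which determines the direction. The last statement
follows because $1$ is the least element.
\end{proof}

Now let $a\mapsto\beta_a$ be the homomorphism from $\A$ to
$(B_\infty,\triangleright)$ that sends $1$ to the trivial braid. A braid is
\emph{$\sigma_i$-positive} if it is given by a word which contains $\sigma_i$
but contains neither $\sigma_i^{-1}$ nor any $\sigma_j^{\pm1}$ with $j<i$.

\begin{theorem}[Dehornoy \cite{De94}]\label{braidorder}
Let $\alpha<\beta$ mean that $\alpha^{-1}\beta$ is $\sigma_i$-positive for
some $i$. This is a left-invariant linear ordering of $B_\infty$. If $a<b$ in
$\A$, then $\beta_a^{-1}\beta_b$ is $\sigma_1$-positive.
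\end{theorem}

\begin{theorem}[Laver \cite{La96}, Burckel \cite{Bu}]\label{positive}
Every conjugate of a generator $\sigma_i$ is greater than the trivial braid.
For $m\ge2$, the monoid $B_m^+$ generated by $\sigma_1,\dots,\sigma_{m-1}$ is
well ordered, with order type $\omega^{\omega^{m-2}}$.
\end{theorem}

Thus the special braids in $B_n$ correspond, with their ordering, to the set
\[
S_n=\{a\in\A:\beta_a\in B_n\}.
\]

For $p=a_1\circ\dots\circ a_m$, put
$\beta_p=\beta_{a_1}\sh(\beta_{a_2})\cdots\sh^{m-1}(\beta_{a_m})$. By the
definition of $\triangleright$, a move at positions $i,i+1$ multiplies this
product on the right by $\sigma_i$. So $\beta_p$ depends on the expression
chosen for $p$, but the coset $\beta_pB_m$ does not. Carrying the last entry
of $(a_1,\dots,a_m,1)$ to the front by $m$ moves, we get
\begin{equation}\label{p1}
\beta_{p1}=\beta_p\,\sigma_m\cdots\sigma_1\,\sh(\beta_p)^{-1}.
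\end{equation}

\section{Special braids on five strands}

In this section we construct the infinite family. The first step replaces the
condition $a\in S_n$ by an equation between compositions.

\begin{lemma}\label{sufficient}
If $p\in\PP^*$ and $p\circ\one j=\one{(n-1)}$ for some $j\ge0$, then
$p1\in S_n$.
\end{lemma}

\begin{proof}
Appending entries $1$ does not change $\beta_p$, and the all-ones expression
of $\one{(n-1)}$ gives the trivial braid. Hence $\beta_p\in B_{n-1}$. Since
$|p|<n$, formula \eqref{p1} shows that $\beta_{p1}\in B_n$.
\end{proof}

So we need to make right cancellation fail in infinitely many ways. Let
\[
D_m=\{y\in\A:y\preceq\one m\}.
\]

\begin{theorem}\label{embed}
Let $m\ge2$ and $v=\one m$. For $y\in D_m$, write $v=y\circ z$ and put
\[
p_y=vy\circ yz.
\]
Then $p_y\circ v=v\circ v$, and $y\mapsto p_y1$ is a strictly increasing map
from $D_m$ into $S_{2m+1}$.
\end{theorem}

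\begin{proof}
Since $yz\circ y=y\circ z=v$, we have
\[
p_y\circ y=vy\circ v=v\circ y.
\]
Composing on the right with $z$ gives $p_y\circ v=v\circ v=\one{2m}$, so
$p_y1\in S_{2m+1}$ by Lemma~\ref{sufficient}. If $y<y'$ in $D_m$, then
Lemma~\ref{mono}(i) gives
\begin{equation}\label{separate}
p_y<p_y\circ y=v\circ y<vy'<p_{y'},
\end{equation}
and so $p_y1<p_{y'}1$.
\end{proof}

\begin{corollary}\label{five}
The elements $w_k=\bigl(1(1I_k)\bigr)(I_{k+1}1)$, for $k\ge0$, are distinct
members of $S_5$. Their braids are the ones displayed in Theorem~\ref{main}.
\end{corollary}

\begin{proof}
Take $m=2$, $y=I_k$ and $z=I_{k-1}$ in Theorem~\ref{embed}. Then
$p_y=1(1I_k)\circ I_{k+1}$ and $p_y1=w_k$, which proves the first statement.

For the second, write $\gamma_k=\beta_{I_k}$. The pair $(I_k,I_{k-1})$ arises
from $(1,1)$ by $k$ moves, so $\gamma_k=\sigma_1^k\,\sh(\gamma_{k-1})^{-1}$.
Hence
\[
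\beta_{p_y}=\sh^2(\gamma_k)\,\sigma_2\sigma_1\,\sh(\gamma_{k+1})
=\sh^2(\gamma_k)\,\sigma_2\sigma_1\sigma_2^{k+1}\,\sh^2(\gamma_k)^{-1}.
\]
Now $\sh^2(\gamma_k)=\sigma_3^k\,\sh^3(\gamma_{k-1})^{-1}$, and the second
factor commutes with $\sigma_1$ and $\sigma_2$. Therefore
$\beta_{p_y}=\sigma_3^k\sigma_2\sigma_1\sigma_2^{k+1}\sigma_3^{-k}$, and
\eqref{p1} gives the stated word.
\end{proof}

If $a=p1$, then $aa=p(1\cdot1)=(p\circ1)1$. So the square roots of $u_k$
correspond to the solutions of $p\circ1=\one k$. For $y\in D_2$ the elements
$p_y\circ1$ are solutions with $k=4$. They are distinct by \eqref{separate},
because $p_y<p_y\circ1\le p_y\circ y$. Thus $u_4$ has infinitely many square
roots.

\section{Embeddings of a free group}

To show that nothing of this kind happens on four strands, we have to control
all the ways of factoring $\one3$. For this purpose we let $\PP$ act on a
second sort of objects, and assign a critical point to each of its elements.

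Let $F$ be the free group on $x_1,x_2,\dots$, let $F_n$ be the subgroup
generated by $x_1,\dots,x_n$, and write $\sh$ also for the endomorphism
$x_i\mapsto x_{i+1}$ of $F$. The group $B_\infty$ acts on $F$ on the left by
\[
\sigma_i(x_i)=x_ix_{i+1}x_i^{-1},\qquad\sigma_i(x_{i+1})=x_i,\qquad
\sigma_i(x_j)=x_j\quad(j\ne i,i+1).
\]
A braid $\sh(\beta)$ fixes $x_1$ and sends $\sh(w)$ to $\sh(\beta(w))$. A
braid in $B_n$ fixes $x_i$ for all $i>n$.

\begin{theorem}[Artin \cite{Ar}, Larue \cite{Lar}]\label{artin}
\leavevmode
\begin{enumerate}
\item[(i)] A sequence $w_1,\dots,w_n$ in $F_n$ has the form
$\beta(x_1),\dots,\beta(x_n)$ with $\beta\in B_n$ if and only if the $w_i$
are conjugates of $x_1,\dots,x_n$ in some order and
$w_1\cdots w_n=x_1\cdots x_n$.
\item[(ii)] No $\sigma_1$-positive braid fixes $x_1$. Hence, by
Theorem~\ref{braidorder}, the stabilizer of $x_1$ is $\sh(B_\infty)$.
\end{enumerate}
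\end{theorem}

\begin{definition}
For $p\in\PP$ of length $m$ and $w\in F$, put
\begin{align*}
\crit p&=\beta_p(x_1\cdots x_m), & H_p&=\beta_p(F_m),\\
\hat p(w)&=\beta_p(\sh^m(w)), & p(w)&=(\crit p)\,\hat p(w)\,(\crit p)^{-1}.
\end{align*}
We call $\crit p$ the \emph{critical point} of $p$.
\end{definition}

These objects depend only on the coset $\beta_pB_m$, so they are well defined.
Both $w\mapsto p(w)$ and $\hat p$ are embeddings of $F$ into itself. They
play the parts of the operations $a(\gamma)$ and $a({<}\gamma)$ in
\cite[Section~6]{DJ}.

\begin{lemma}\label{laws}
For all $p,q\in\PP$:
\begin{enumerate}
\item[(i)] $F$ is the free product $H_p*p(F)$;
\item[(ii)] $\widehat{p\circ q}=\hat p\hat q$,
$\crit(p\circ q)=(\crit p)\,\hat p(\crit q)$, $(p\circ q)(w)=p(q(w))$, and
$H_{p\circ q}=H_p*p(H_q)$;
\item[(iii)] $\crit(pq)=p(\crit q)$, $H_{pq}=p(H_q)$, and $\widehat{pq}$
fixes every element of $H_p$.
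\end{enumerate}
\end{lemma}

\begin{proof}
Let $m=|p|$ and $l=|q|$. Applying $\beta_p$ to $F=F_m*\sh^m(F)$ gives
$F=H_p*\hat p(F)$. Conjugating the second factor by $\crit p\in H_p$ gives
(i). Part (ii) follows directly from
$\beta_{p\circ q}=\beta_p\,\sh^m(\beta_q)$.

For (iii), start with an expression of $p\circ q$ and carry the $l$ entries
of $q$, one at a time, to the left of the $m$ entries of $p$. These moves
produce an expression of $pq\circ p$. So
\[
\beta_{pq}\,\sh^l(\beta_p)=\beta_p\,\sh^m(\beta_q)\,\chi,
\]
where $\chi$ is the product of the corresponding generators. It satisfies
\[
\chi(x_j)=(x_1\cdots x_m)\,x_{m+j}\,(x_1\cdots x_m)^{-1}\quad(j\le l),
\qquad\chi(x_{l+i})=x_i\quad(i\le m).
\]
Evaluating both sides at $x_j$ gives $\beta_{pq}(x_j)=p(\beta_q(x_j))$, which
yields the first two statements. Evaluating at $x_{l+i}$ gives
$\widehat{pq}(\beta_p(x_i))=\beta_p(x_i)$.
\end{proof}

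A nontrivial element of a free product is in just one way a product of
\emph{syllables}, that is, of nontrivial elements of the factors with
neighbors taken from different factors. By the \emph{$p$-syllables} of
$w\in F$ we mean its syllables for $F=H_p*p(F)$. The next proposition shows
that the quotient $r_0$ of Theorem~\ref{division} can be read from a critical
point.

\begin{proposition}\label{syllable}
Let $p,q,b\in\PP$.
\begin{enumerate}
\item[(i)] We have $p<b$ if and only if the first $p$-syllable of $\crit b$
lies in $p(F)$. In particular, $\crit$ is injective.
\item[(ii)] If $pq\le b\le p\circ q$, then the first $p$-syllable of
$\crit b$ is $p(\crit q)$.
\item[(iii)] If $\crit b\in p(F)$, then $p\mid b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C_p$ be the set of nontrivial elements whose first $p$-syllable lies in
$p(F)$. Fix $p$ and $q$, and put
\[
H=H_p,\qquad K=H_{pq},\qquad R=(p\circ q)(F),\qquad g=\crit(pq)\in K.
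\]
By Lemma~\ref{laws} and the law $pq\circ p=p\circ q$,
\[
p(F)=K*R,\qquad F=H*K*R,\qquad H_{p\circ q}=H*K,\qquad
(pq)(F)=gHg^{-1}*R.
\]
Consider syllables for the decomposition $H*K*R$. Then $C_p$ consists of the
elements beginning in $K$ or $R$, and $C_{p\circ q}$ consists of those
beginning in $R$.

We claim that an element $w$ of $C_{pq}$ either begins in $R$, or begins with
the syllable $g$ followed by a syllable from $H$. Indeed, in the
decomposition $K*gHg^{-1}*R$, the element $w$ begins in $R$ or in $gHg^{-1}$.
Replace each syllable $ghg^{-1}$ by the three factors $g,h,g^{-1}$, and
multiply out adjacent factors from $K$. Two successive factors from $H$, with
none from $R$ between them, remain separated by a nontrivial element
$g^{-1}kg$ of $K$. Two successive factors from $R$, with none from $H$ between
them, remain separated as before. So no factor from $H$ or $R$ merges with
another, and the claim follows.

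Thus $C_{pq}$ and $C_{p\circ q}$ are subsets of $C_p$. The elements
$\crit(pq)=g$ and $\crit(p\circ q)=g\crit p$ also lie in $C_p$. By
transitivity, $p<b$ implies $C_b\subseteq C_p$ and $\crit b\in C_p$. If
instead $b\le p$, then $C_p\subseteq C_b$, while $\crit b\notin C_b$ because
$\crit b\in H_b$. This proves (i).

Part (ii) is clear for $b=pq$. If $pq<b\le p\circ q$, then
$\crit b\in C_{pq}\setminus C_{p\circ q}$ by (i). By the claim, $\crit b$ has
at least two $p$-syllables, the first of which is $g=p(\crit q)$.

Finally, suppose $\crit b\in p(F)$. Then $p<b$ by (i), so
$pq\le b\le p\circ q$ for some $q$ by \eqref{between}. Since $\crit b$ has
only one $p$-syllable, the preceding paragraph shows that $b=pq$.
\end{proof}

\section{Left factors}

We now draw three conclusions about $\PP$ from the structure just built. The
first is the converse of Lemma~\ref{sufficient}.

\begin{proposition}\label{criterion}
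For $a=p1\in\A$ and $n\ge1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $a\in S_n$;
\item[(ii)] $a\circ\one{(n-1)}=\one n$, that is, $au_{n-1}=u_n$;
\item[(iii)] $p\circ\one j=\one{(n-1)}$ for some $j\ge0$.
\end{enumerate}
Moreover, every $p\in\PP$ is a left factor of some $\one N$.
\end{proposition}

\begin{proof}
If $q\in\PP$, $\beta_q\in B_N$ and $N\ge|q|$, then $q\circ\one{(N-|q|)}$ and
$\one N$ both have critical point $x_1\cdots x_N$, so they are equal. This
proves the last statement, and also that (i) implies (ii).
Lemma~\ref{sufficient} says that (iii) implies (i).

Assume (ii). Let $j$ be least such that $p\circ\one j=\one N$, where
$N=|p|+j$. It suffices to show that $N<n$. Suppose not; then
$a\circ\one{(N-1)}=\one N$. If $j=0$, this gives $a\le\one N<\one N1=a$,
which is impossible. If $j>0$, then $a\circ p=p\circ1$ gives
\[
a\circ p\circ\one{(j-1)}=\one N=a\circ\one{(N-1)},
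\]
and cancelling $a$ contradicts the choice of $j$.
\end{proof}

The second conclusion is that dividing one left factor by another leads to
further left factors. We need this only in length three. For related results
on left division, obtained by normal forms, see \cite{LM11}.

\begin{proposition}\label{closure}
Let $|v|=3$, let $a\in\A$ and $b\in\PP$ be left factors of $v$, and suppose
that $ar\le b\le a\circ r$. Then $a\circ r\preceq v$.
\end{proposition}

\begin{proof}
Write $v=a\circ s$, where $|s|=2$. We have
$\crit b\in H_b\subseteq H_v=H_a*a(H_s)$, so each $a$-syllable of $\crit b$
lies in $H_a$ or in $a(H_s)$. By Proposition~\ref{syllable}(ii),
$\crit r\in H_s$. We must show that $r\preceq s$.

Let $l=|r|$, choose $N\ge l+2$ with $\beta_s^{-1}\beta_r\in B_N$, and put
$w_i=\beta_s^{-1}\beta_r(x_i)$ for $i\le N$. Then $w_1\cdots w_l\in F_2$. The
$w_i$ are conjugates of distinct generators. So, by abelianizing, we see that
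$l\le2$ and that each of $w_1,\dots,w_l$ is conjugate to $x_1$ or $x_2$. Let
$\pi\colon F\to F_2$ be the retraction that kills $x_3,x_4,\dots$. Exactly
two of $\pi(w_1),\dots,\pi(w_N)$ are nontrivial, the first $l$ are among
them, and the product of these two is $x_1x_2$.

If $l=2$, then $w_1w_2=\pi(w_1w_2)=x_1x_2$. So $\crit r=\crit s$, and $r=s$.

If $l=1$, then Theorem~\ref{artin}(i) gives $\eta\in B_2$ with
$\eta(x_1)=\pi(w_1)=w_1$. By Theorem~\ref{artin}(ii),
$\beta_r\in\beta_s\eta\,\sh(B_\infty)$, and so
$r(F)=\beta_s\eta\bigl(x_1\,\sh(F)\,x_1^{-1}\bigr)$. This group contains
\[
\beta_s\eta(x_1x_2x_3x_2^{-1}x_1^{-1})
=\beta_s(x_1x_2x_3x_2^{-1}x_1^{-1})=s(x_1)=\crit(s1).
\]
By Proposition~\ref{syllable}(iii), $s1=r(t1)=(r\circ t)1$ for some
$t\in\PP^*$. Hence $s=r\circ t$.
\end{proof}

The third conclusion is an upper bound. Note that $2\circ2=1(1\circ1)$, so
$2\circ2\circ1=\one3$.

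\begin{lemma}\label{bound}
If $q\circ1=\one3$, then $q\le2\circ2$.
\end{lemma}

\begin{proof}
Let $a=p1\in\A$, with $|p|=m$. By Lemma~\ref{laws} and the equation
$a\circ p=p\circ1$, the map $\hat a$ fixes $\beta_p(x_i)$ for $i\le m$ and
sends $\beta_p(x_i)$ to $\beta_p(x_{i+1})$ for $i>m$. (For $p=\id$ this just
says that $\hat1=\sh$.) So, on any given element of $F$, it agrees with
$\beta_p\,\sigma_{m+1}^{-1}\cdots\sigma_N^{-1}\,\beta_p^{-1}$ for large $N$.
Since $\hat q$ is a composition of two such maps, we have
$\hat q(x_1)=\theta(x_1)$ for some product $\theta$ of conjugates of the
$\sigma_i^{-1}$. By Theorem~\ref{positive}, $\theta$ is not
$\sigma_1$-positive.

Put $d=x_1x_2x_3$, and let $\delta\in B_3$ be the braid that acts on $F_3$ by
$w\mapsto dwd^{-1}$. We have $(\crit q)\,\hat q(x_1)=\crit(q\circ1)=d$, and
both factors lie in $H_{q\circ1}=F_3$. Hence
\[
\beta_{q1}(x_1)=(\crit q)\,\hat q(x_1)\,(\crit q)^{-1}
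=d\,\hat q(x_1)\,d^{-1}=\delta\theta(x_1).
\]
For $q_0=1(1\circ1)$ we have $\hat q_0(x_1)=x_1$ by Lemma~\ref{laws}(iii), so
the same computation gives $\beta_{q_01}(x_1)=\delta(x_1)$. By
Theorem~\ref{artin}(ii),
\[
\theta\in\sh(B_\infty)\,\beta_{q_01}^{-1}\beta_{q1}\,\sh(B_\infty).
\]
If $q_0<q$, then $q_01<q1$, and Theorem~\ref{braidorder} makes $\theta$
$\sigma_1$-positive. So $q\le q_0$.
\end{proof}

\section{Special braids on four strands}

By Proposition~\ref{criterion}, the main task in counting $S_4$ is to solve
one equation.

\begin{theorem}\label{roots}
The solutions of $q\circ1=\one3$ in $\PP$ are
\[
3\circ1\;<\;1\circ1\;<\;1\circ2\;<\;2\circ2.
\]
\end{theorem}

\begin{proof}
Using $3\circ2=2\circ1=1\circ1$, one checks at once that these four elements
are solutions. The inequalities follow from Lemma~\ref{mono}(i), since
$1\circ1=3\circ2$, $2\circ2=1(1\circ1)$ and $1<2<1\circ1$.

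Let $q$ be a solution other than $2\circ2$. By Lemma~\ref{bound},
$q<1(1\circ1)$. Apply Theorem~\ref{division} with $a=1$ and $b=q$, obtaining
$a_0,\dots,a_m$ and $r_0,\dots,r_{m-1}$. We first show by induction that, for
each $i<m$, the elements $a_i$ and $r_i$ lie in $\A$ and there is $t_i\in\A$
with
\[
a_i\circ r_i\circ t_i=\one3.
\]
For $i=0$, \eqref{between} and Proposition~\ref{closure} give
$r_0\preceq1\circ1$, and $r_0\ne1\circ1$ because $1r_0\le q$. If the
statement holds for $i\le m-2$, then $a_{i+1}\in\A$ and
$a_{i+1}\circ a_i\circ t_i=\one3$. So in the same way
$r_{i+1}\preceq a_i\circ t_i$, and equality is excluded by $r_{i+1}\le a_i$.
This completes the induction, and shows that
\begin{equation}\label{step}
r_{i+1}\circ t_{i+1}=a_i\circ t_i\qquad(i\le m-2).
\end{equation}
Since $|a_m|=1$ and $|q|=2$, we must have $q=a_{m-1}\circ r_{m-1}$, and hence
$t_{m-1}=1$.

Call $i\le m-2$ a \emph{drop} if $r_{i+1}<a_i$. If $i$ is not a drop, then
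$t_{i+1}=t_i$ and $a_{i+1}\circ r_{i+1}=a_i\circ r_i$. If $i$ is a drop, then
$t_i\mid a_i$, by \eqref{step} and Lemma~\ref{pairs}.

\smallskip
\noindent\emph{Claim.} Let $i$ be the least drop with $i\ge k$, and put
$t=t_k=t_i$. Suppose that $t\preceq\one3$, and that $t<a_lt$ for $k\le l<i$.
Then either $t\mid a_k$, or $i>k$ and $t=a_{i-1}$.

\smallskip
To prove the claim, suppose that $k\le l<i$ and $a_{l+1}=tt'$.
Proposition~\ref{closure}, applied to the left factors $t$ and $a_{l+1}$,
gives
\[
a_{l+1}\circ t=t\circ t'\preceq\one3=a_{l+1}\circ a_l\circ t.
\]
So $t\circ t''=a_l\circ t$ for some $t''\in\A$. By Lemma~\ref{pairs}, $a_l<t$
would imply $a_lt\le t$, contrary to the hypothesis, and $t<a_l$ implies
$t\mid a_l$. Thus $t\mid a_{l+1}$ implies that $t\mid a_l$ or $t=a_l$. Now
descend from $t\mid a_i$. Either we reach $t\mid a_k$, or there is $l$ with
$k\le l<i$ such that $t=a_l$ divides all of $a_{l+1},\dots,a_i$. In the
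second case $l=i-1$. For otherwise $a_lr_l<a_{l+2}\le q\le a_l\circ r_l$, and
$a_l$ does not divide $a_{l+2}$ by Lemma~\ref{mono}(ii). This proves the
claim.

By Lemma~\ref{pairs}, $(r_0,t_0)=(I_j,I_{j-1})$ for some $j\ge0$. If there is
no drop, then $t_0=1$, so $j\le1$, and $q=1\circ r_0$ is $1\circ1$ or
$1\circ2$.

Suppose that there is a drop, and let $i$ be the first one. We apply the
claim with $k=0$ and $t=I_{j-1}\preceq1\circ1$. If $j\le1$, then $t=1<a_lt$
for all $l$. If $j\ge2$, then
\[
a_0=1<t<1\circ1<1t<1I_j=a_1,
\]
so again $t<a_lt$ for all $l$; and in this case $t$ is none of the $a_l$.
Since nothing divides $a_0=1$, the claim gives $t=a_{i-1}$. Hence $j\le1$,
$t=1$ and $i=1$. So $r_0\in\{1,2\}$, $a_1=1r_0=r_0r_0$, and $a_2=a_11$. By
\eqref{step},
\[
r_2\circ t_2=a_1\circ1=1\circ r_0.
\]
As $r_2<a_1=1r_0$, Lemma~\ref{pairs} forces $(r_2,t_2)=(1,r_0)$.

There is no second drop. Otherwise the claim would apply with $k=2$ and
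$t=r_0$, since $r_0\preceq1\circ1$ and $r_0<a_2$, and it would give
$r_0\mid a_2$. This contradicts Lemma~\ref{mono}(ii), because
\[
r_0r_0<a_2=(r_0r_0)1\le(r_0r_0)r_0<r_0r_0\circ r_0=r_0\circ r_0.
\]
Therefore $r_0=t_2=t_{m-1}=1$, and $q=a_2\circ r_2=3\circ1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The case $n\ge5$ is Corollary~\ref{five}. By Proposition~\ref{criterion},
$S_n$ consists of the elements $p1$ such that $|p|<n$ and
$p\circ\one{(n-1-|p|)}=\one{(n-1)}$. The only such $p$ of length $0$ is
$\id$, and the only one of length $n-1$ is $\one{(n-1)}$. For $n\ge2$, those
of length $1$ are the members of $S_{n-1}$, again by
Proposition~\ref{criterion}. This gives
\[
S_1=\{1\},\qquad S_2=\{1,2\},\qquad S_3=\{1,2,3,u_2\}.
\]
For $n=4$, Theorem~\ref{roots} supplies the $p$ of length $2$, and we get
\[
S_4=\{1,\;2,\;3,\;3\cdot1,\;u_2\cdot1,\;3\cdot2,\;u_2,\;1\cdot3,\;2\cdot3,\;
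u_3\}.
\]
The listed elements are distinct because they come from distinct $p$. Each
term listed for $S_n$ has depth less than $n$, and we saw in Section~1 that
every such term gives a member of $S_n$.
\end{proof}

\section{The ordering of the special braids}

Since $S_n$ is infinite for $n\ge5$, the next thing to ask is whether it is
well ordered. The purpose of this section is to show that this is Laver's
question in another form, and that the order types involved are large.

\begin{theorem}\label{equivalence}
The following are equivalent:
\begin{enumerate}
\item[(i)] for every $w\in\A$, the set $\{a\in\A:a\mid w\}$ is well ordered;
\item[(ii)] for every $m$, the set $D_m$ is well ordered;
\item[(iii)] for every $n$, the special braids in $B_n$ are well ordered.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $a(q1)=(a\circ q)1$, an element $a\in\A$ divides $p1$ if and only if
$a\preceq p$. Hence $D_m$ is the set of divisors of $u_m$ in $\A$. By the
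last statement of Proposition~\ref{criterion}, the divisors in $\A$ of any
$w$ all lie in a single $D_m$. So (i) and (ii) are equivalent.
Proposition~\ref{criterion}(ii) gives $S_n\subseteq D_n$, so (ii) implies
(iii). The converse follows from Theorem~\ref{embed} and $D_1=\{1\}$.
\end{proof}

\begin{proposition}\label{types}
For $m\ge2$, the special braids in $B_{2m+1}$ include a well-ordered set of
type $\omega^{\omega^{m-2}}$.
\end{proposition}

\begin{proof}
Given $\beta\in B_m^+$, perform on $(1,\dots,1)$ the moves specified by a
positive word for $\beta$. The result is an expression
$b_1\circ\dots\circ b_m$ of $\one m$ with
$\beta=\beta_{b_1}\sh(\beta_{b_2})\cdots\sh^{m-1}(\beta_{b_m})$. Suppose that
the sequences for $\beta$ and $\beta'$ first differ at $i$, with $b_i<b_i'$.
Then $\beta^{-1}\beta'$ is $\sigma_i$-positive by Theorem~\ref{braidorder}.
So the sequence depends only on $\beta$, and the ordering of $B_m^+$ is the
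lexicographic ordering of these sequences.

Let $Y\subseteq D_m$ be the set of their first entries. It is the image of
$B_m^+$ under a nondecreasing map, so it is well ordered, of some type
$\xi\le\omega^{\omega^{m-2}}$. The element
$y_i=(b_1\circ\dots\circ b_{i-1})b_i$ is the first entry of the sequence for
$\beta\sigma_{i-1}\cdots\sigma_1$, so it lies in $Y$. By Lemma~\ref{mono}(i),
$\beta\mapsto(y_1,\dots,y_m)$ embeds $B_m^+$ into $Y^m$ with the
lexicographic ordering. Thus $\xi^m\ge\omega^{\omega^{m-2}}$. The ordinals
below $\omega^{\omega^{m-2}}$ are closed under multiplication, so
$\xi=\omega^{\omega^{m-2}}$. Now apply Theorem~\ref{embed}.
\end{proof}

\section{Open problems and acknowledgments}

The chief problem left here is whether the statements of
Theorem~\ref{equivalence} are true. A first step would be to list $S_5$ and
find its order type. By Proposition~\ref{criterion}, this comes down to
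solving $q\circ1=\one4$ and $q\circ1\circ1=\one4$. It would also be good to
know whether the number $2m+1$ in Proposition~\ref{types} can be lowered for
$m\ge3$; by Theorem~\ref{main}, it cannot for $m=2$.

Several ideas used above belong to others. The algebra of compositions and
the division theorem are Laver's. The products $\beta_p$ and the equivalence
of (i) and (ii) in Proposition~\ref{criterion} are due to Dehornoy; see
\cite[Section~2]{De18}. Proposition~\ref{syllable}(i) extends to compositions
the argument on reduced words in \cite{Lar}, and
Proposition~\ref{syllable}(iii) is a form of Dehornoy's result that special
braids are closed under left division (see \cite{De00}). The language of
critical points in a second sort is that of Dougherty and
Jech~\cite{DJ}.

\begin{thebibliography}{99}

\bibitem{Ar} E.~Artin, \emph{Theory of braids}, Ann. of Math. \textbf{48}
(1947), 101--126.

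\bibitem{Bu} S.~Burckel, \emph{The wellordering on positive braids}, J. Pure
Appl. Algebra \textbf{120} (1997), 1--17.

\bibitem{De94} P.~Dehornoy, \emph{Braid groups and left distributive
operations}, Trans. Amer. Math. Soc. \textbf{345} (1994), 115--150.

\bibitem{De00} P.~Dehornoy, \emph{Braids and Self-Distributivity}, Progress
in Mathematics 192, Birkh\"auser, 2000.

\bibitem{De18} P.~Dehornoy, \emph{The braid shelf}, J. Knot Theory
Ramifications \textbf{27} (2018); arXiv:1711.09794.

\bibitem{DJ} R.~Dougherty and T.~Jech, \emph{Finite left-distributive
algebras and embedding algebras}, Adv. Math. \textbf{130} (1997), 201--241;
arXiv:math/9209202.

\bibitem{Lar} D.~M.~Larue, \emph{On braid words and irreflexivity}, Algebra
Universalis \textbf{31} (1994), 104--112.

\bibitem{La92} R.~Laver, \emph{The left distributive law and the freeness of
an algebra of elementary embeddings}, Adv. Math. \textbf{91} (1992),
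209--231.

\bibitem{La93} R.~Laver, \emph{A division algorithm for the free left
distributive algebra}, Logic Colloquium '90, Lecture Notes in Logic 2,
Springer, 1993, 155--162; arXiv:math/9204203.

\bibitem{La96} R.~Laver, \emph{Braid group actions on left distributive
structures, and well orderings in the braid groups}, J. Pure Appl. Algebra
\textbf{108} (1996), 81--98.

\bibitem{LM11} R.~Laver and S.~K.~Miller, \emph{Left division in the free
left distributive algebra on one generator}, J. Pure Appl. Algebra
\textbf{215} (2011), 276--282.

\bibitem{LM13} R.~Laver and S.~K.~Miller, \emph{The free one-generated left
distributive algebra: basics and a simplified proof of the division
algorithm}, Cent. Eur. J. Math. \textbf{11} (2013), 2150--2175.

\end{thebibliography}

\end{document}
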